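\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\Rad}{Rad}

\title[Amenable subalgebras without boundaries]{On amenable invariant random subalgebras, without boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amrutam, Hartman and Oppelmayer proved that an amenable invariant random subalgebra of $L(\Gamma)$ lies almost surely in the von Neumann algebra of the amenable radical of $\Gamma$. We give a short proof that uses no boundary theory. Hypertraces provide a mean on $\Gamma$ satisfying a quadratic inequality, and an induction shows that the convolution powers of this mean are asymptotically invariant under the normal subgroup that carries the random subalgebra. The same induction reproves that traces on $C_r^*(\Gamma)$ vanish outside the amenable radical.
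\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

A countable discrete group $\Gamma$ acts by conjugation on the space of its subgroups. It also acts on the space $\SA(L(\Gamma))$ of unital von Neumann subalgebras of its group von Neumann algebra. In the first space, every amenable fixed point lies below a single one, the amenable radical $\Rad(\Gamma)$. Amrutam, Hartman and Oppelmayer \cite{AHO} found that the second space behaves in the same way.

\begin{thmx}[{\cite[Theorem~A]{AHO}}]\label{thm:A}
For a countable discrete group $\Gamma$, the algebra $L(\Rad(\Gamma))$ is amenable and $\Gamma$-invariant, and it contains every amenable $\Gamma$-invariant von Neumann subalgebra of $L(\Gamma)$.
\end{thmx}

\subsection{Invariant random subalgebras}
Invariant random subgroups \cite{AGV} replace fixed points by invariant probability measures. Bader, Duchesne and L\'ecureux \cite{BDL} showed that the amenable ones still live in $\Rad(\Gamma)$. The corresponding notion for subalgebras comes from \cite{AHO}.

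\begin{definition}
An \emph{invariant random subalgebra} (IRA) of $L(\Gamma)$ is a conjugation invariant Borel probability measure on $\SA(L(\Gamma))$, where this space carries the Effros--Mar\'echal topology.
\end{definition}

The purpose of this paper is a simpler proof of the main theorem of \cite{AHO}.

\begin{thmx}[{\cite[Theorem~B]{AHO}}]\label{thm:B}
Let $\Gamma$ be a countable discrete group, and let $\mu$ be an IRA of $L(\Gamma)$ concentrated on amenable subalgebras. Then $\M\subseteq L(\Rad(\Gamma))$ for $\mu$-almost every $\M$.
\end{thmx}

The original proof sends $\M$ to a compact convex set of measures on a $\Gamma$-boundary and checks that this map is semicontinuous. It then combines a rigidity lemma for random convex sets \cite{BDL} with Furman's description of $\Rad(\Gamma)$ through boundary actions \cite{Fur}. The extensions to crossed products by Zhou, and by Amrutam and Jiang in the appendix to \cite{Zhou}, also use boundaries.

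The shortest earlier route we know is that of Fima, Oppelmayer and Tao. They show that
\[
\phi_\mu(g)=\int\|\E_\M(\lambda(g))\|_2^2\,d\mu(\M)
\]
extends to a tracial state on $C_r^*(\Gamma)$ \cite[Lemma~4.11]{FOT}; the case of subgroups is due to Tucker-Drob \cite[Theorem~5.14]{TD}. Theorem~\ref{thm:B} then follows because such traces vanish outside $\Rad(\Gamma)$. This last fact is a theorem of Breuillard, Kalantar, Kennedy and Ozawa \cite[Theorem~4.1]{BKKO}, whose proof rests in turn on the Furstenberg boundary and on Furman's theorem.

We keep the function $\phi_\mu$, but need neither its extension to $C_r^*(\Gamma)$ nor any boundary. We show directly that $\{g:\phi_\mu(g)>0\}$ generates an amenable subgroup, by constructing a mean $m$ on $\Gamma$ whose convolution powers $m_n$ satisfy
\[
|m_n(f)-m_n(g.f)|\le\frac{2\|f\|_\infty}{\sqrt{n\,\phi_\mu(g)}}
\qquad\text{whenever }\phi_\mu(g)>0 .
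\]
The tools are the Cauchy--Schwarz inequality, the Hahn--Banach and Arveson extension theorems, and weak$^*$ compactness. The trace theorem of \cite{BKKO} becomes a by-product of the argument (Remark~\ref{rem:traces}).

Several ingredients have precedents. The function $g\mapsto\|\E_\M(\lambda(g))\|_2^2$ appears in \cite{AB,JZ}, and its average over an IRA in \cite{FOT,AGHJ}. Lemma~\ref{lem:CS} is a quantitative form of the singularity lemma \cite[Lemma~3.2]{AHO}, which goes back to Haagerup \cite{Haa}. Asymptotic invariance of convolution powers is a classical theme, from the zero-two law \cite{OS} to the work of Kaimanovich and Vershik \cite{KV}. Our way of accumulating variance along the powers is a discrete version of the semigroup proof of the reverse Poincar\'e inequality \cite[Section~4.7]{BGL}. To our knowledge, the new point is Proposition~\ref{prop:radical}, where conjugation invariance allows a single inequality to be iterated.

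\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:invariant} contains the two steps of the argument, Lemma~\ref{lem:CS} and Proposition~\ref{prop:radical}, from which Theorem~\ref{thm:A} is immediate. In Section~\ref{sec:IRA} we average over an IRA and obtain Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

We write $\lambda$ for the left regular representation, $\tau_0$ for the canonical trace on $L(\Gamma)$, and $\|x\|_2=\tau_0(x^*x)^{1/2}$.

\subsection{The space of subalgebras}
For $\M\in\SA(L(\Gamma))$, let $\E_\M\colon L(\Gamma)\to\M$ be the trace-preserving conditional expectation, and put
\[
\phi_\M(g)=\|\E_\M(\lambda(g))\|_2^2\in[0,1],\qquad g\in\Gamma .
\]
The Effros--Mar\'echal topology is metrizable, and $\M_n\to\M$ implies $\|\E_{\M_n}(x)-\E_\M(x)\|_2\to0$ for all $x\in L(\Gamma)$ \cite[Corollary~2.12]{HW}. Hence $\M\mapsto\phi_\M(g)$ is Borel, which is all we need from the topology.

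Since conjugation preserves $\tau_0$,
\begin{equation}\label{eq:equivariance}
\phi_{\lambda(s)\M\lambda(s)^*}(sgs^{-1})=\phi_\M(g),\qquad s,g\in\Gamma .
\end{equation}
The Fourier coefficients of $a\in\M$ are $\tau_0(a\lambda(g)^*)=\tau_0(a\,\E_\M(\lambda(g))^*)$. Therefore, for a subgroup $H\le\Gamma$,
\begin{equation}\label{eq:support}
\phi_\M=0\text{ on }\Gamma\setminus H\quad\Longrightarrow\quad\M\subseteq L(H).
\end{equation}

\subsection{Hypertraces}\label{subsec:hyper}
An algebra $\M\in\SA(L(\Gamma))$, represented on a Hilbert space $\Hil$, is \emph{amenable} if it has a hypertrace \cite{Con}. This is a state $\psi_0$ on $\B(\Hil)$ with $\psi_0|_\M=\tau_0|_\M$ and $\psi_0(aT)=\psi_0(Ta)$ for $a\in\M$ and $T\in\B(\Hil)$.

In that case there is a state $\psi$ on $\B(\ell^2(\Gamma))$ such that
\begin{equation}\label{eq:hyper}
\psi|_{L(\Gamma)}=\tau_0,\qquad \psi(aT)=\psi(Ta)\quad\big(a\in\M,\ T\in\B(\ell^2(\Gamma))\big).
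\end{equation}
Indeed, by Arveson's theorem \cite[Theorem~1.6.1]{BO}, $\E_\M$ extends to a unital completely positive map $\Phi\colon\B(\ell^2(\Gamma))\to\B(\Hil)$. This map is the identity on $\M$, hence $\M$-bimodular \cite[Proposition~1.5.7]{BO}, so $\psi=\psi_0\circ\Phi$ satisfies \eqref{eq:hyper}.

\subsection{Means}\label{subsec:means}
For a set $X$, we denote by $\ell^\infty(X)$ the space of bounded \emph{real} functions on $X$. A \emph{mean} on $X$ is a positive unital linear functional on this space. The group $\Gamma$ acts on $\ell^\infty(\Gamma)$ by $(g.f)(t)=f(g^{-1}t)$. Viewing functions as multiplication operators on $\ell^2(\Gamma)$, we have $\lambda(g)f=(g.f)\lambda(g)$.

A subgroup $N\le\Gamma$ that fixes a mean $m$ on $\Gamma$ is amenable. To see this, choose representatives for the cosets $Nt$. They define an $N$-equivariant map $\pi\colon\Gamma\to N$, and $f\mapsto m(f\circ\pi)$ is an invariant mean on $N$.

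\section{The largest amenable \texorpdfstring{$\Gamma$}{Gamma}-invariant subalgebra}\label{sec:invariant}

The following inequality is the only link between the operator algebraic and the group theoretic parts of the proof.

\begin{definition}
A mean $m$ on $\Gamma$ \emph{dominates} a function $\phi\colon\Gamma\to[0,\infty)$ if
\begin{equation}\label{eq:dom}
\phi(g)\,(c-d)^2\le 2\,m\big((f-c)^2+(g.f-d)^2\big)
\end{equation}
for all $g\in\Gamma$, $f\in\ell^\infty(\Gamma)$ and $c,d\in\R$.
\end{definition}

\begin{lemma}\label{lem:CS}
If $\M\in\SA(L(\Gamma))$ is amenable, then some mean dominates $\phi_\M$.
\end{lemma}

\begin{proof}
Let $\psi$ be as in \eqref{eq:hyper}, and let $m$ be its restriction to $\ell^\infty(\Gamma)$. Given $g,f,c,d$, put $u=f-c$, $v=g.f-d$ and $a=\E_\M(\lambda(g))$. Then
\begin{equation}\label{eq:comm}
(d-c)\lambda(g)=\lambda(g)u-v\lambda(g).
\end{equation}
Multiply on the left by $a^*$ and apply $\psi$. Since $\tau_0(a^*\lambda(g))=\|a\|_2^2$, both parts of \eqref{eq:hyper} together give
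\[
(d-c)\|a\|_2^2=\psi\big(a^*\lambda(g)\,u\big)-\psi\big(v\,\lambda(g)a^*\big).
\]
As $\psi(a^*a)=\psi(aa^*)=\|a\|_2^2$, the Cauchy--Schwarz inequality yields
\[
|d-c|\,\|a\|_2^2\le\|a\|_2\big(m(u^2)^{1/2}+m(v^2)^{1/2}\big).
\]
If $a\neq0$, we divide by $\|a\|_2$ and square to get \eqref{eq:dom}. If $a=0$, then \eqref{eq:dom} is trivial.
\end{proof}

\begin{prop}\label{prop:radical}
Let $\phi\colon\Gamma\to[0,\infty)$ be constant on conjugacy classes and dominated by a mean $m$. Then $\phi$ vanishes outside $\Rad(\Gamma)$.
\end{prop}

\begin{proof}
Define $P\colon\ell^\infty(\Gamma)\to\ell^\infty(\Gamma)$ by $Pf(t)=m(t^{-1}.f)$. This linear map is positive and unital, it commutes with the action of $\Gamma$, and $(Pf)^2\le P(f^2)$. Fix $g\in\Gamma$, and for $n\ge0$ and $f\in\ell^\infty(\Gamma)$ set
\[
Q_n(f)=2f^2+2(g.f)^2+n\,\phi(g)\,(f-g.f)^2\ \in\ \ell^\infty(\Gamma).
\]
We claim that, pointwise on $\Gamma$,
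\begin{equation}\label{eq:step}
Q_{n+1}(Pf)\le P\big(Q_n(f)\big).
\end{equation}
Given $t\in\Gamma$, apply \eqref{eq:dom} to the element $t^{-1}gt$, the function $t^{-1}.f$, and the numbers $c=Pf(t)$ and $d=P(g.f)(t)$. We have $\phi(t^{-1}gt)=\phi(g)$ and $(t^{-1}gt).(t^{-1}.f)=t^{-1}.(g.f)$, so expanding the squares on the right gives
\[
\phi(g)(c-d)^2\le 2P\big(f^2+(g.f)^2\big)(t)-2c^2-2d^2 .
\]
This is \eqref{eq:step} for $n=0$. The general case follows by adding $n\phi(g)$ times the inequality $\big(P(f-g.f)\big)^2\le P\big((f-g.f)^2\big)$.

Iterating \eqref{eq:step}, we get $Q_n(P^nf)\le P^n(Q_0(f))\le4\|f\|_\infty^2$. Evaluating at $e$, we see that the means $m_n(f)=P^nf(e)$ satisfy
\[
n\,\phi(g)\,\big(m_n(f)-m_n(g.f)\big)^2\le4\|f\|_\infty^2 .
\]
These means do not depend on $g$. Any weak$^*$ cluster point of $(m_n)$ is therefore fixed by every $g$ with $\phi(g)>0$, and hence by the subgroup $N$ that these elements generate. So $N$ is amenable by Subsection~\ref{subsec:means}. It is normal because $\phi$ is constant on conjugacy classes. Thus $N\subseteq\Rad(\Gamma)$.
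\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The algebra $L(\Rad(\Gamma))$ is amenable and invariant because the subgroup $\Rad(\Gamma)$ is amenable and normal. If $\M$ is amenable and invariant, then $\phi_\M$ is constant on conjugacy classes by \eqref{eq:equivariance}. Lemma~\ref{lem:CS}, Proposition~\ref{prop:radical} and \eqref{eq:support} now give $\M\subseteq L(\Rad(\Gamma))$.
\end{proof}

\begin{remark}\label{rem:traces}
Let $\sigma$ be a tracial state on $C_r^*(\Gamma)$. Extend it to a state on $\B(\ell^2(\Gamma))$, and let $m$ be the restriction of the extension to $\ell^\infty(\Gamma)$. Applying the extension to \eqref{eq:comm} gives
\[
|d-c|\,|\sigma(\lambda(g))|\le m(u^2)^{1/2}+m(v^2)^{1/2}.
\]
So $m$ dominates $g\mapsto|\sigma(\lambda(g))|^2$, and Proposition~\ref{prop:radical} shows that $\sigma(\lambda(g))=0$ for $g\notin\Rad(\Gamma)$. This recovers \cite[Theorem~4.1]{BKKO}.
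\end{remark}

\section{Amenable invariant random subalgebras}\label{sec:IRA}

Inequality \eqref{eq:dom} is linear in the pair $(\phi,m)$, so it can be averaged. We use a finitely additive average, which allows the means to be chosen with no regard for measurability or equivariance.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The function $\phi_\mu(g)=\int\phi_\M(g)\,d\mu(\M)$ is constant on conjugacy classes, by \eqref{eq:equivariance} and the invariance of $\mu$.

Let $\Omega$ be a conull Borel set of amenable subalgebras. For each $\M\in\Omega$, use Lemma~\ref{lem:CS} to choose a mean $m_\M$ dominating $\phi_\M$. By the Hahn--Banach theorem, integration against $\mu$ extends from the bounded Borel functions on $\Omega$ to a functional $\omega$ of norm one on $\ell^\infty(\Omega)$. Since $\omega(1)=1$, this functional is a mean. Hence
\[
m(f)=\omega\big(\M\mapsto m_\M(f)\big),\qquad f\in\ell^\infty(\Gamma),
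\]
defines a mean on $\Gamma$.

For fixed $g,f,c,d$, apply $\omega$ to inequality \eqref{eq:dom} for the pairs $(\phi_\M,m_\M)$. Its left-hand side is a Borel function of $\M$, so the result is \eqref{eq:dom} for the pair $(\phi_\mu,m)$. By Proposition~\ref{prop:radical}, $\phi_\mu$ vanishes outside $\Rad(\Gamma)$.

Since $\phi_\M\ge0$ and $\Gamma$ is countable, $\phi_\M$ vanishes outside $\Rad(\Gamma)$ for $\mu$-almost every $\M$. For each such $\M$, \eqref{eq:support} gives $\M\subseteq L(\Rad(\Gamma))$.
\end{proof}

\end{document}
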